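# A short proof of the residual finiteness bound for minimax groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finitely generated extension of a torsion-free nilpotent group of Prüfer rank $m$ by a virtually abelian group of rank $n$. Deré and Matthys proved that its residual finiteness growth is at most $r^{m+4n}$. We give a short proof of this theorem and of its refined form. The proof also lowers the exponent to $m+n+\min(m,n)$.

## 1. The result

For a finitely generated group $G$, let $\mathrm{RF}_G(r)$ be the least number such that every $g\ne1$ of word length at most $r$ survives in a finite quotient of order at most $\mathrm{RF}_G(r)$. Write $f_1\preceq f_2$ if $f_1(r)\le Cf_2(Cr)$ for some $C$ and all large $r$.

Throughout, $G$ is finitely generated and has normal subgroups $K\le\Gamma$ such that

- $K$ is torsion-free nilpotent of finite Prüfer rank $m$;
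- $\Gamma/K\cong\mathbb Z^n$ and $[G:\Gamma]<\infty$.

These are the $\mathcal M$-groups of Deré and Matthys [2]. They are exactly the finitely generated, residually finite, virtually solvable minimax groups [2, Theorem 1], although we do not need this description.

Let $\mathfrak k$ be the Mal'cev Lie algebra of $K$, with scalars extended to $\overline{\mathbb Q}$ (see §2). The group $G$ acts on $\mathfrak k$ by conjugation. Let $\delta\geq 0$ be the least integer such that the $G$-invariant ideals of $\mathfrak k$ of codimension at most $\delta$ intersect in $0$. The zero ideal shows that $\delta\le m$. Every ideal is $K$-invariant, so $\delta$ is the invariant $\delta(L^{\overline{\mathbb Q}},\mathcal H)$ of [2].

### Previous results

Bou-Rabee [1] introduced $\mathrm{RF}_G$ and proved $\mathrm{RF}_G\preceq(\log r)^h$ for nilpotent groups of Hirsch length $h$. Franz [5] proved $\mathrm{RF}_G\preceq r^{k^2-1}$ for finitely generated subgroups of $\mathrm{GL}_k(\mathbb C)$, $k\ge2$. He also proved $\mathrm{RF}_G\preceq r^{\dim\mathbf G}$ for finitely generated subgroups of $\mathbf G(\mathbb C)$, where $\mathbf G$ is an affine algebraic group defined over $\mathbb Z$.

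The main theorem of [2], Theorem 2 there, is $\mathrm{RF}_G\preceq r^{m+4n}$. Its refined form [2, Theorem 6.11] is

$$\mathrm{RF}_G\preceq r^{\delta+(1+\epsilon_1+\epsilon_2+\epsilon_3)n},\qquad\text{and}\qquad \mathrm{RF}_G\preceq(\log r)^\delta\ \text{ if } n=0. \tag{DM}$$

Here each $\epsilon_i$ is $0$ or $1$, and all three vanish exactly in the situation of part (b) below. The virtually nilpotent case is studied further in [3]. I know of no other proof of (DM) in general.

### What is new

**Theorem.**

(a) *In all cases, $\mathrm{RF}_G\preceq r^{\delta+n+\min(\delta,n)}$.*

(b) *If $G=\Gamma=K\rtimes A$, where $A\cong\mathbb Z^n$ has generators acting diagonalizably on $\mathfrak k$, then $\mathrm{RF}_G\preceq r^{\delta+n}$.*

(c) *If $n=0$, then $\mathrm{RF}_G\preceq(\log r)^\delta$.*

This contains all of (DM), since the exponent there is at least $\delta+2n$ as soon as some $\epsilon_i=1$. In terms of the Hirsch length $h=m+n$, part (a) improves the bound $r^{4h}$ of [2] to $r^{3h/2}$.

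The main contribution is the simpler proof, which uses no result of [2]. It rests on two observations.

1. If we divide $\mathfrak k$ by a single ideal while still in characteristic zero, one triangular coordinate system controls both the arithmetic and the group theory.
2. After reduction modulo a prime, the $p$-th power map is a homomorphism on a large subgroup. Its image is the normal subgroup we need, whether or not the extension splits.

The general scheme of bounding a coordinate and reducing modulo a small prime is Bou-Rabee's [1]. The invariant $\delta$ comes from [2], as does the plan of first making $K$ finite and then killing powers. The use of $p$-th powers in groups of class less than $p$ goes back to P. Hall [6].

## 2. Three classical facts

We write $[a,b]=aba^{-1}b^{-1}$ in groups, and $\gamma_i$ for the terms of the lower central series.

**Mal'cev correspondence** ([7, Chapters 9–10]; for the rank, [9, 5.2.7]). A nilpotent Lie algebra in characteristic zero is a group under the Baker–Campbell–Hausdorff product
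$$x*y=x+y+\tfrac12[x,y]+\cdots,$$
and the $j$-th power of $x$ in this group is $jx$. There is an injective homomorphism $\log$ from $K$ to an $m$-dimensional nilpotent rational Lie algebra, whose image spans that algebra. Each automorphism of $K$ extends uniquely to the Lie algebra, and conjugation by $k\in K$ extends to $\exp(\operatorname{ad}\log k)$.

**Prime ideal theorem** [8]. In a fixed number field, $\sum_{\mathrm{Nm}\,\mathfrak p\le x}\log \mathrm{Nm}\,\mathfrak p\sim x$. Here $\mathfrak p$ runs over the nonzero prime ideals of the ring of integers, and $\mathrm{Nm}$ is the norm.

**Hall–Petrescu identity** [4, Appendix A]. For elements $x,y$ of any group $E$ and any integer $p\ge2$, there are $c_i\in\gamma_i(E)$ such that
$$x^py^p=(xy)^p\,c_2^{\binom p2}\cdots c_{p-1}^{\binom p{p-1}}\,c_p .$$

## 3. Proof of the theorem

Lift a basis of $\Gamma/K$ to $h_1,\dots,h_n\in\Gamma$. Since $\Gamma$ has finite index in $G$, it has a finite symmetric generating set $S$, which we may take to consist of the $h_i^{\pm1}$ and elements of $K$. By Schreier's lemma, $S$-length on $\Gamma$ is at most a constant times word length in $G$. Elements outside $\Gamma$ survive in the fixed finite group $G/\Gamma$. It therefore suffices to treat $1\ne g\in\Gamma$ of $S$-length at most $r$, where $r\ge2$ is an integer.

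If $g\notin K$, then $g$ survives in $(G/K)/(r+1)\mathbb Z^n$, which has order $O(r^n)$. This is within the claimed bounds, so assume $g\in K$.

Fix, independently of $g$, finitely many $G$-invariant ideals of $\mathfrak k$ of codimension at most $\delta$ with zero intersection. One of them, say $I$, does not contain $\log g$. Put $V=\mathfrak k/I$ and $d=\dim V$, so that $1\le d\le\delta$. We obtain an action $\rho:G\to\operatorname{Aut}(V)$ and a homomorphism $\lambda:K\to(V,*)$ with $\lambda(g)\neq0$ and
$$\lambda(uku^{-1})=\rho(u)\lambda(k)\qquad(u\in G,\ k\in K). \tag{1}$$
Implied constants below may depend on $I$, since there are only finitely many choices of $I$. They do not otherwise depend on $g$ or $r$. Put
$$L=r\ \text{ if } n>0,\qquad L=\log r\ \text{ if } n=0 .$$

### Step 1. Triangular coordinates

Since $\rho(k)=\exp(\operatorname{ad}\lambda(k))$, the group $K$ acts trivially on the factors of the lower central series of $V$. So $\Gamma$ acts on each factor by commuting maps, and these can be simultaneously triangularized over $\overline{\mathbb Q}$. The series therefore refines to a $\Gamma$-invariant flag
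$$0=V_0\subset V_1\subset\dots\subset V_d=V,\qquad \dim V_i=i,\qquad [V,V_i]\subseteq V_{i-1}.$$

Take coordinates with respect to a basis $e_i\in V_i\setminus V_{i-1}$. Then $\rho(\Gamma)$ is upper triangular and $\rho(K)$ is unitriangular. In case (b), each $V_i$ is spanned by common eigenvectors of $A$, so we choose the $e_i$ to make $\rho(A)$ diagonal.

Changing $x$ or $y$ by an element of $V_i$ changes the bracket terms of $x*y$ only by an element of $V_{i-1}$. Hence
$$(x*y)_i=x_i+y_i+f_i(x,y), \tag{2}$$
where $f_i$ is a polynomial without constant term that involves *only coordinates of index greater than $i$*.

Let $T$ be the finite subset $(S\cap K)\cup\{[a,b]:a,b\in S\}$ of $K$. Choose a number field $F$, with ring of integers $\mathcal O$, and a positive multiple $D$ of $(d+1)!$ such that $R=\mathcal O[1/D]$ contains

- the coefficients of the $f_i$;
- the coordinates of $\lambda(t)$ for $t\in T$;
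- the entries of $\rho(s)$ for $s$ in a finite symmetric generating set of $G$.

Then $(R^d,*)$ is a group and $\rho(G)\le\mathrm{GL}_d(R)$.

### Step 2. The coordinates of $\lambda(g)$ are small

Write $g$ as a word of length at most $r$ in $S$. Use the identities
$$u\,t\,v=(utu^{-1})\cdot uv,\qquad u\,ab\,v=(u[a,b]u^{-1})\cdot u\,ba\,v$$
first to delete the letters in $K$, from left to right, and then to sort the letters $h_i^{\pm1}$ by index. This takes at most $r+\binom r2\le r^2$ moves. The remaining word equals $h_1^{a_1}\cdots h_n^{a_n}$ and lies in $K$, so all $a_i=0$.

Thus $g$ is a product of $\ell\le r^2$ conjugates $u_jt_ju_j^{-1}$, with $t_j\in T$ and $u_j$ of length at most $r$. If $n=0$, all the $u_j$ are empty. By (1),
$$\lambda(g)=x^{(1)}*\cdots*x^{(\ell)},\qquad x^{(j)}=\rho(u_j)\lambda(t_j).$$
The same rewriting applies to every element of $K$, so $\lambda(K)\subseteq R^d$.

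Define the *size* $\sigma(\alpha)$ of $\alpha\in R$ to be the least integer $s\ge0$ such that $D^s\alpha\in\mathcal O$ and $|\tau(\alpha)|\le D^s$ for every embedding $\tau:F\to\mathbb C$. Since $D\ge2$,
$$\sigma(\alpha\beta)\le\sigma(\alpha)+\sigma(\beta),\qquad \sigma(\alpha_1+\dots+\alpha_k)\le\max_j\sigma(\alpha_j)+\lceil\log_2k\rceil. \tag{3}$$
Applying a fixed matrix over $R$ therefore raises the largest size of a coordinate by $O(1)$. So all coordinates of all $x^{(j)}$ have size $O(L)$.

The same holds for the partial products $y^{(k)}=x^{(1)}*\cdots*x^{(k)}$, where $y^{(0)}=0$. Indeed, (2) gives
$$y^{(k)}_i=\sum_{j=1}^k\Big(x^{(j)}_i+f_i\big(y^{(j-1)},x^{(j)}\big)\Big).$$
Suppose the coordinates of index greater than $i$ of all partial products have size $O(L)$; this is vacuous for $i=d$. By (3), each summand has size $O(L)$, and the sum has size $O(L)+O(\log r)=O(L)$, uniformly in $k$. This downward induction on $i$ has only $d$ steps. Hence the coordinates of $\lambda(g)=y^{(\ell)}$ have size $O(L)$.

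### Step 3. Reduction modulo a small prime

Let $\alpha$ be a nonzero coordinate of $\lambda(g)$ and put $\beta=D^{\sigma(\alpha)+1}\alpha$. Then $0\ne\beta\in D\mathcal O$ and $\log|\mathrm{Nm}\,\beta|=O(L)$. The norms of the prime ideals containing $\beta$ have product at most $|\mathrm{Nm}\,\beta|$. By the prime ideal theorem, some prime ideal $\mathfrak p$ of norm
$$q=O(L)$$
does not contain $\beta$.

Then $D\notin\mathfrak p$, so reduction modulo $\mathfrak p$ extends to a surjection $R\to\mathbb F_q$ that does not kill $\alpha$. The characteristic $p$ of $\mathbb F_q$ does not divide $(d+1)!$, so $p\ge d+2$.

The polynomial group law (2) descends to $\mathbb F_q^d$. We get homomorphisms
$$\bar\lambda:K\to(\mathbb F_q^d,*),\qquad \bar\rho:G\to\mathrm{GL}_d(\mathbb F_q),$$
which still satisfy (1). Put $N=\ker\bar\lambda$. By (1) and the equality $\lambda(k^p)=p\lambda(k)$,
$$N\trianglelefteq G,\qquad g\notin N,\qquad [K:N]\le q^d,\qquad k^p\in N\ \text{ for all }k\in K. \tag{4}$$

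### Step 4. The finite quotient

Let $U$ be the set of $u\in\Gamma$ for which $\bar\rho(u)$ is unipotent. This set contains $K$ and is invariant under conjugation by $G$. It is also the kernel of the homomorphism $\Gamma\to(\mathbb F_q^\times)^d$ given by the diagonal entries of $\bar\rho$. So $U\trianglelefteq G$, and $\Gamma/U$ is both a subgroup of $(\mathbb F_q^\times)^d$ and a quotient of $\mathbb Z^n$. Hence
$$[\Gamma:U]\le q^{\min(d,n)}. \tag{5}$$

**Claim.** *The map $x\mapsto x^p$ is an endomorphism of $U/N$.*

*Proof.* Let $K_i$ consist of the $k\in K$ for which the coordinates of $\bar\lambda(k)$ of index greater than $i$ vanish. By (2), these are subgroups, with $K_d=K$ and $K_0=N$. For $u\in U$, $k\in K_i$ with $i\ge1$, and $x=\bar\lambda(k)$, we have
$$\bar\lambda([u,k])=(\bar\rho(u)x)*(-x).$$
As $\bar\rho(u)$ is upper unitriangular, $\bar\rho(u)x$ and $x$ agree in all coordinates of index at least $i$. So (2) gives $[u,k]\in K_{i-1}$.

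Starting from $\gamma_2(U)\le K_d$, we obtain $\gamma_{d+2}(U)\le N$. Thus $\gamma_p(U/N)=1$. Also $\gamma_2(U/N)\le K/N$ has exponent dividing $p$, by (4). Since $p$ divides $\binom pi$ for $0<i<p$, the Hall–Petrescu identity in $U/N$ reads $x^py^p=(xy)^p$. ∎

Let $M/N$ be the image of this endomorphism. It is characteristic in $U/N$, so $M\trianglelefteq G$.

If $u\in U$ and $u^p\in K$, then $u\in K$ because $\Gamma/K$ is torsion-free, and so $u^p\in N$ by (4). Therefore $M\cap K=N$, and **$g$ survives in $G/M$**.

Finally, $MK/K$ is the group of $p$-th powers in $U/K\cong\mathbb Z^n$, so $[U:MK]=p^n\le q^n$. By (4) and (5),
$$[G:M]=[G:\Gamma]\,[\Gamma:U]\,[U:MK]\,[K:N]\le[G:\Gamma]\;q^{\min(d,n)+n+d}.$$
Since $q=O(L)$ and $d\le\delta$, this proves (a) and (c).

In case (b), take instead $M=N(A\cap U)$. The matrices in $\bar\rho(A\cap U)$ are diagonal and unipotent, hence trivial. So $A\cap U$ centralizes both $K/N$ and $A$, and $M\trianglelefteq G$. Again $M\cap K=N$, so $g\notin M$. Now $MK=U$, which gives
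$$[G:M]=[\Gamma:U]\,[K:N]\le q^{n+d}=O(r^{\delta+n}).$$
This proves (b) and completes the proof of the theorem. ∎

## 4. The accompanying dichotomy

For completeness we also prove [2, Theorem 3]. The lower bound is a shortened form of the pigeonhole argument given there.

**Corollary.** *If $G$ is virtually nilpotent, then $\mathrm{RF}_G\preceq(\log r)^k$ for some $k$. Otherwise $r\preceq\mathrm{RF}_G$.*

*Proof.* If $G$ is virtually nilpotent, choose $K$ of finite index and apply (c).

Otherwise $\Gamma$ is finitely generated, solvable and not virtually nilpotent. By the Milnor–Wolf theorem [10, 11], it has exponential growth. Let $\nu=\operatorname{lcm}(1,\dots,r)$, so that $\log\nu=O(r)$ by Chebyshev's estimate. Let $\Gamma^\nu$ be the subgroup generated by all $\nu$-th powers in $\Gamma$.

The group $\Gamma$ has a subnormal series with $m+n$ factors, each embedding in $\mathbb Q$. A locally cyclic group of exponent dividing $\nu$ has order at most $\nu$. Hence $[\Gamma:\Gamma^\nu]\le\nu^{m+n}=e^{O(r)}$.

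For a large enough constant $C$, there are therefore distinct $a,b\in\Gamma$ of length at most $Cr$ with $a^{-1}b\in\Gamma^\nu$. The nontrivial element $a^{-1}b$ has length at most $2Cr$ and dies in every quotient of $G$ of order at most $r$. ∎

## 5. Comparison with the original proof

| Ingredient of [2] | What replaces it |
|---|---|
| Mal'cev bases, conversion between group and Lie coordinates, and separate bounds for coefficients and denominators (§§4–5) | One coordinate system and one induction on formula (2) |
| A Lie lattice that is also a group, and the Grunewald–Segal–Smith correspondence between ideals and normal subgroups, extended to localized lattices (Lemmas 6.1–6.4) | The subgroup $N$ is defined as a kernel |
| Chebotarev's theorem, and reduction of a family of ideals to $\mathbb F_p$ preserving dimensions, invariance and trivial intersection (§2.3, Proposition 6.7) | One ideal is factored out before reducing; any residue field works, so the prime ideal theorem suffices |
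| Jordan forms, commutator computations and a generator-by-generator normality check (Lemmas 6.9–6.10, Theorem 6.11) | The image of the $p$-th power endomorphism is automatically normal |

The last row also explains the better exponent. In [2], non-diagonalizability, non-splitting and the finite extension each cost a factor $p^n$. Here a single $p$-th power deals with all three. We do not claim that the new exponent is optimal.
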